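\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\diam}{\operatorname{diam}}
\numberwithin{equation}{section}

\begin{document}
\title[Sofic tail entropy via a random order]{Sofic tail entropy of amenable group actions via a random order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chung and Zhang defined $h$-expansiveness and asymptotic $h$-expansiveness for actions of sofic groups, and proved that for amenable groups these agree with the notions modelled on Misiurewicz's tail entropy. We give a short proof of this theorem. The two Rokhlin lemmas for sofic approximations on which the original proof rests are replaced by one elementary step: list the translates of a single F\o lner set in random order, and remove from each what the earlier ones cover. The proof shows that the two tail entropies are equal relative to every finite closed cover.

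We also give a direct packing proof of the application to actions by automorphisms of compact groups.
\end{abstract}

\maketitle

\section{Introduction}

The entropy of an action of an amenable group can be computed in two ways. Classically, one counts orbit segments over F\o lner sets. In the sofic theory, founded by L.~Bowen \cite{B10} and extended to topological actions by Kerr and Li \cite{KL11}, one counts approximate orbits indexed by a finite set on which the group almost acts. The answers are the same \cite{B12, KL13}.

Tail entropy measures the complexity that remains when an orbit is already known up to a given precision. For a single map, its vanishing at a fixed precision is R.~Bowen's $h$-expansiveness \cite{B72}, and its vanishing in the limit is Misiurewicz's asymptotic $h$-expansiveness \cite{Mi}. Chung and Zhang \cite{CZ} carried both properties over to sofic groups. Their comparison theorem \cite[Theorems 6.1 and 6.7]{CZ} says that for an amenable group the sofic and the classical tail entropy coincide, and so do the corresponding notions of weak expansiveness.

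Their proof follows \cite[\S 5]{KL13} and quotes two sofic versions of the Ornstein--Weiss quasi-tiling theorem \cite{OW}, namely \cite[Lemmas 4.5 and 4.6]{KL13}. The first builds almost disjoint tiles, with centres in a prescribed set, by induction along a nested chain of F\o lner sets. It is applied anew for each set of places where an approximate orbit may be accurate. The second provides disjoint tiles for the reverse inequality. The same machinery underlies the comparison theorems for sofic pressure \cite{Ch} and sofic mean dimension \cite{Li}.

\medskip

We prove the comparison theorem (Theorem \ref{main}) without these lemmas. The tiles need not have prescribed shapes, and their centres need not lie in a prescribed set. It is enough that they be disjoint, almost invariant and of bounded size. Such a tiling comes from one F\o lner set and the computation of one expectation (Lemma \ref{tiling}). It serves for both inequalities and for all approximate orbits at once. The only result quoted in the proof is the convergence lemma for subadditive functions, which is needed to define the classical tail entropy in the first place and does not concern sofic approximations.

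The ingredients have precedents. Assigning to a set its first element in a random order is Broder's min-wise hashing \cite{Br}. Elek and Tim\'ar \cite[Lemma 2.2]{ET} used this device to partition uniformly amenable Borel graphs, and Lemma \ref{tiling} adapts it to sofic approximations. Comparing approximate orbits with true ones tile by tile, and gluing true orbits along tiles, are ideas of \cite[\S 5]{KL13}, used for tail entropy in \cite[\S 6]{CZ}. What we add is the observation that the random tiling suffices, and the shorter argument that results.

\medskip

Section 2 contains the sofic definitions and a counting lemma. As a first use of that lemma we recover the fact that expansive actions are $h$-expansive. Section 3 recalls the classical definitions, and Section 4 proves the comparison theorem. In Section 5 we reprove \cite[Theorem 7.1]{CZ}, on actions by automorphisms of compact groups, without homogeneous measures.

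\section{Weak expansiveness in the sofic setting}

Write $[d]=\{1,\dots,d\}$. A \emph{sofic approximation} of a countable group $G$ with unit $e$ is a sequence of maps $\sigma_i:G\to\sym(d_i)$, $s\mapsto\sigma_{i,s}$, with $d_i\to\infty$, such that each of the conditions
$$\sigma_{i,s}\sigma_{i,t}(a)=\sigma_{i,st}(a)\quad(s,t\in G),\qquad \sigma_{i,s}(a)\ne\sigma_{i,t}(a)\quad(s\ne t)$$
holds for a proportion of $a\in[d_i]$ tending to $1$. Taking $s=t=e$ shows that the same is true of the condition $\sigma_{i,e}(a)=a$.

\medskip

\emph{In all that follows, $G$ is a countable group with a fixed sofic approximation, acting by homeomorphisms on a non-empty compact metric space $(X,\rho)$. We put $\log 0=-\infty$.}

\medskip

Let $\fF_G$ be the set of non-empty finite subsets of $G$. Let $\cC_X$, $\cC_X^o$ and $\cC_X^c$ be the sets of finite covers, finite open covers and finite closed covers of $X$. For a cover $\cV$, let $N(\cV,A)$ be the least number of its members needed to cover $A$, and let $\diam\cV$ be the largest diameter of a member. We call $r>0$ a \emph{Lebesgue radius} of $\cV$ if every open ball of radius $r$ lies in a member of $\cV$. Every open cover has one. For a finite set $I$, the cover $\cV^I$ of $X^I$ consists of the \emph{boxes} $V=\prod_{a\in I}V_a$ with $V_a\in\cV$. We write $\cV^d$ for $\cV^{[d]}$.

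For $F\in\fF_G$, $\delta>0$ and $\sigma:G\to\sym(d)$, the set of approximate orbits is
$$X^d_{F,\delta,\sigma}=\Big\{x\in X^d:\ \frac1d\sum_{a\in[d]}\rho^2(sx_a,x_{\sigma_s(a)})<\delta^2\ \text{for all}\ s\in F\Big\}.$$
Following \cite[\S 3]{CZ}, for $\cU,\cV\in\cC_X$ we set
$$h(G,\cV|\cU)=\inf_{F\in\fF_G}\,\inf_{\delta>0}\,\limsup_{i\to\infty}\frac1{d_i}\log\max_{U\in\cU^{d_i}}N\big(\cV^{d_i},X^{d_i}_{F,\delta,\sigma_i}\cap U\big),$$
$$h(G,X|\cU)=\sup_{\cV\in\cC_X^o}h(G,\cV|\cU),\qquad h^*(G,X)=\inf_{\cU\in\cC_X^o}h(G,X|\cU).$$
The sofic topological entropy is $h(G,X)=h(G,X|\{X\})$. The action is \emph{$h$-expansive} if $h(G,X|\cU)\le0$ for some $\cU\in\cC_X^o$, and \emph{asymptotically $h$-expansive} if $h^*(G,X)\le0$.

Call $a\in[d]$ an \emph{$(F,r)$-error} of $x\in X^d$ if $\rho(sx_a,x_{\sigma_s(a)})>r$ for some $s\in F$. By Chebyshev's inequality,
\begin{equation}\label{errors}
\text{each $x\in X^d_{F,\delta,\sigma}$ has at most $|F|\delta^2d/r^2$ $(F,r)$-errors.}
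\end{equation}
A small proportion of exceptional coordinates costs little, by the usual bound for Hamming balls. For a box $V\in\cV^d$, let $V^{(\beta)}$ be the set of $x\in X^d$ such that $x_a\notin V_a$ for at most $\beta d$ indices $a$.

\begin{lemma}\label{hamming}
Let $\cV\in\cC_X$ and $\varepsilon>0$. There is $\beta\in(0,1)$ such that $N(\cV^d,V^{(\beta)})\le e^{\varepsilon d}$ for all $d$ and all $V\in\cV^d$.
\end{lemma}
\begin{proof}
The set $V^{(\beta)}$ is covered by the boxes that differ from $V$ in at most $\beta d$ factors. Give weight $\beta^j$ to a box that differs from $V$ in $j$ factors. The total weight of all boxes is at most $(1+\beta|\cV|)^d$, so the boxes in question number at most $\big(\beta^{-\beta}(1+\beta|\cV|)\big)^d$. The base tends to $1$ as $\beta\to0$.
\end{proof}

The rest of this section is not needed for the comparison theorem. The next result is \cite[Theorem 3.1]{CZ}, with the counting done by Lemma \ref{hamming}.

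\begin{theorem}
Suppose that $\kappa>0$ and $\sup_{s\in G}\rho(sy,sy')>\kappa$ for all distinct $y,y'\in X$. Then $h(G,X|\cU)\le0$ whenever $\cU\in\cC_X$ and $\diam\cU\le\kappa$. In particular, expansive actions are $h$-expansive.
\end{theorem}
\begin{proof}
Let $\cV\in\cC_X^o$ have Lebesgue radius $\tau$, let $\varepsilon>0$, and take $\beta$ from Lemma \ref{hamming}. By compactness there are $F\in\fF_G$ and $r>0$ such that $\max_{s\in F}\rho(sy,sy')\le\kappa+2r$ implies $\rho(y,y')<\tau$. Choose $\delta>0$ with $2|F|\delta^2/r^2\le\beta$.

Let $U\in\cU^d$, fix $x\in X^d_{F,\delta,\sigma}\cap U$ if there is one, and choose $V_a\in\cV$ containing the open $\tau$-ball about $x_a$. If $x'\in X^d_{F,\delta,\sigma}\cap U$ and $a$ is an $(F,r)$-error of neither $x$ nor $x'$, then $\rho(sx_a,sx'_a)\le r+\kappa+r$ for all $s\in F$, so $x'_a\in V_a$. By \eqref{errors}, $X^d_{F,\delta,\sigma}\cap U\subset V^{(\beta)}$. Hence $h(G,\cV|\cU)\le\varepsilon$.
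\end{proof}

\begin{remark}
For an asymptotically $h$-expansive action, sofic measure entropy is upper semi-continuous \cite[Theorem 3.5]{CZ}. The proof given there is already short, and we only recall it. For a Borel probability measure $\mu$, one defines $h_\mu(G,\cV)$ like $h(G,\cV|\{X\})$, but keeps only those $x$ with $|\frac1d\sum_af(x_a)-\mu(f)|<\delta$ for all $f$ in a finite set $L\subset C(X)$, and takes the infimum over $L$ as well. Then $h_\mu(G,X)=\sup_{\cV\in\cC_X^o}h_\mu(G,\cV)$.

For $\nu$ near $\mu$, the condition for $(\nu,L,\delta)$ implies that for $(\mu,L,2\delta)$, so $\mu\mapsto h_\mu(G,\cU)$ is upper semi-continuous. If $\cU\in\cC_X^o$ and $h(G,X|\cU)\le\varepsilon$, then covering first by $\cU^d$ and then by $\cV^d$ gives
$$h_\mu(G,\cU)\le h_\mu(G,X)\le h_\mu(G,\cU)+\varepsilon\quad\text{for all}\ \mu.$$
Thus $\mu\mapsto h_\mu(G,X)$ is a uniform limit of upper semi-continuous functions. It is therefore upper semi-continuous and attains its maximum.
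\end{remark}

\section{Tail entropy along F\o lner sequences}

\emph{From now on $G$ is amenable, and it may be finite.} Thus there is a \emph{F\o lner sequence}: sets $F_n\in\fF_G$ with $|tF_n\Delta F_n|/|F_n|\to0$ for every $t\in G$. The classical definitions rest on the following convergence lemma \cite{OW}, \cite[1.3.1]{Gr}.

\begin{proposition}\label{limit}
Let $m:\fF_G\to[0,\infty)$ satisfy $m(Eg)=m(E)$ and $m(E\cup E')\le m(E)+m(E')$ for all $E,E'\in\fF_G$ and $g\in G$. Then $m(F_n)/|F_n|$ converges to the same limit along all F\o lner sequences.
\end{proposition}

For $\cU,\cV\in\cC_X$ and $E\in\fF_G$, put $\cU_E=\bigvee_{s\in E}s^{-1}\cU$ and
$$m_{\cV,\cU}(E)=\max_{A\in\cU_E}\log N(\cV_E,A).$$
This function is invariant because $\cU_{Eg}=g^{-1}\cU_E$. It is subadditive because each member of $\cU_{E\cup E'}$ lies in a member of $\cU_E$ and in a member of $\cU_{E'}$, while $\cV_E\vee\cV_{E'}$ refines $\cV_{E\cup E'}$. As in \cite{Mi} and \cite[\S 5]{CZ}, define
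$$h^a(G,\cV|\cU)=\lim_{n\to\infty}\frac{m_{\cV,\cU}(F_n)}{|F_n|}\in[0,\log|\cV|],$$
$$h^a(G,X|\cU)=\sup_{\cV\in\cC_X^o}h^a(G,\cV|\cU),\qquad h^{a,*}(G,X)=\inf_{\cU\in\cC_X^o}h^a(G,X|\cU),$$
and $h^a(G,X)=h^a(G,X|\{X\})$. Neither $h^a(G,X|\cU)$ nor $h(G,X|\cU)$ increases when $\cU$ is refined.

Let $e\in K\in\fF_G$ and $0<\eta<1$. For $E\subset G$ put
$$E^K=\{s\in G:Ks\subset E\}\subset E,$$
and call $E\in\fF_G$ \emph{$(K,\eta)$-invariant} if $|E^K|\ge(1-\eta)|E|$. Given $\cU,\cV$ and $\varepsilon>0$, for all large enough $K$ and small enough $\eta$ we have
\begin{equation}\label{uniform}
\Big|\frac{m_{\cV,\cU}(E)}{|E|}-h^a(G,\cV|\cU)\Big|\le\varepsilon\quad\text{for every $(K,\eta)$-invariant $E$.}
\end{equation}
Otherwise counterexamples for $K_n\uparrow G$ and $\eta_n\to0$ would form a F\o lner sequence along which the limit is not $h^a(G,\cV|\cU)$.

Finally, let $\rho_E(y,y')=\max_{s\in E}\rho(sy,sy')$. A set is \emph{$(\rho_E,r)$-separated} if its distinct points are at $\rho_E$-distance at least $r$. If $r$ is a Lebesgue radius of $\cV$, then every open $\rho_E$-ball of radius $r$ lies in a member of $\cV_E$. Hence
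\begin{equation}\label{separated}
|S|\ge N(\cV_E,A)\quad\text{for every maximal $(\rho_E,r)$-separated subset $S$ of $A$.}
\end{equation}

\section{Comparison of the two tail entropies}

Our main result contains \cite[Theorems 6.1 and 6.7]{CZ}. The case $\cU=\{X\}$ is the equality $h(G,X)=h^a(G,X)$ of \cite[Theorem 5.3]{KL13}.

\begin{theorem}\label{main}
For every $\cU\in\cC_X$ we have $h(G,X|\cU)\ge h^a(G,X|\cU)$, with equality if $\cU$ is closed. Moreover:
\begin{enumerate}
\item $h^*(G,X)=h^{a,*}(G,X)$, so the action is asymptotically $h$-expansive if and only if $h^{a,*}(G,X)=0$;
\item the action is $h$-expansive if and only if $h^a(G,X|\cU)=0$ for some $\cU\in\cC_X^o$.
\end{enumerate}
\end{theorem}

We begin with the tiling.

\begin{lemma}\label{tiling}
Let $e\in K\in\fF_G$ and $0<\eta<1$. There is $F\in\fF_G$ such that for all large $i$, with $\sigma=\sigma_i$ and $d=d_i$, one can find $C\subset[d]$ and $(K,\eta)$-invariant sets $E_c\subset F$, $c\in C$, satisfying:
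\begin{enumerate}
\item the points $\sigma_s(c)$, for $c\in C$ and $s\in E_c$, are all distinct, and there are at least $(1-\eta)d$ of them;
\item $\sigma_t\sigma_s(c)=\sigma_{ts}(c)$ for all $t\in K$, $c\in C$ and $s\in E_c$.
\end{enumerate}
\end{lemma}

We call $\sigma(E_c)c=\{\sigma_s(c):s\in E_c\}$ the \emph{tile} with \emph{centre} $c$.

\begin{proof}
Along a F\o lner sequence, $|F_n^K|/|F_n|$ and $|K^{-1}F_n|/|F_n|$ tend to $1$. So we may choose $F$ with $|F^K|>(1-\eta^2)|F^{-1}K|$. Let $R$ be the set of $c\in[d]$ such that $\sigma_e(c)=c$, the map $s\mapsto\sigma_s(c)$ is injective on $F$, and $\sigma_g\sigma_s(c)=\sigma_{gs}(c)$ for all $g\in K\cup F^{-1}$ and $s\in F$. Then $|R|/d\to1$, so for large $i$
\begin{equation}\label{choice}
|R|\cdot\frac{|F^K|}{|F^{-1}K|}\ge(1-\eta^2)d.
\end{equation}
Order $R$ uniformly at random, and for $c\in R$ put
$$E_c=\{s\in F:\ \sigma_s(c)\notin\sigma(F)c'\ \text{for all $c'\in R$ preceding $c$}\}.$$
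The points $\sigma_s(c)$ with $c\in R$ and $s\in E_c$ are distinct, so $\sum_{c\in R}|E_c|\le d$.

Fix $c\in R$ and $s\in F^K$. If $s\notin E_c^K$, then $\sigma_{ts}(c)=\sigma_f(c')$ for some $t\in K$, $f\in F$ and $c'\in R$ preceding $c$. Applying $\sigma_{f^{-1}}$ gives $c'=\sigma_{f^{-1}ts}(c)$. Therefore $s\in E_c^K$ whenever $c$ comes first in $R\cap\sigma(F^{-1}Ks)c$. This set contains $c$ and has at most $|F^{-1}K|$ elements, so
$$\mathbb P(s\in E_c^K)\ge\frac1{|F^{-1}K|}.$$
Summing over $c$ and $s$ and using \eqref{choice}, we find an order for which $\sum_{c\in R}|E_c^K|\ge(1-\eta^2)d$. For this order let $C=\{c\in R:|E_c^K|>(1-\eta)|E_c|\}$. Then
$$(1-\eta^2)d\le(1-\eta)\sum_{c\in R}|E_c|+\eta\sum_{c\in C}|E_c|\le(1-\eta)d+\eta\sum_{c\in C}|E_c|,$$
which gives $\sum_{c\in C}|E_c|\ge(1-\eta)d$. This proves (1), and (2) holds because $C\subset R$.
\end{proof}

For the upper bound, we note that an approximate orbit stays close to a true orbit on most tiles.

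\begin{proposition}\label{upper}
If $\cU\in\cC_X^c$ and $\cV\in\cC_X^o$, then $h(G,\cV|\cU)\le h^a(G,\cV|\cU)$.
\end{proposition}
\begin{proof}
Write $h=h^a(G,\cV|\cU)$ and $m=m_{\cV,\cU}$. Given $\varepsilon>0$, take $\beta$ from Lemma \ref{hamming}, then $K$ and $\eta\le\beta/2$ satisfying \eqref{uniform}, and then $F$ from Lemma \ref{tiling}.

For non-empty $E\subset F$, a box $Q\in\cU^E$ and $r\ge0$, put
$$Z_r(Q)=\Big\{z\in Q:\ \max_{s\in E}\rho(sy,z_s)\le r\ \text{for some}\ y\in X\Big\}.$$
The set $Z_0(Q)$ is the image of $\bigcap_{s\in E}s^{-1}Q_s\in\cU_E$ under $y\mapsto(sy)_{s\in E}$. So it is covered by a non-empty family $\cB(Q)\subset\cV^E$ of at most $e^{m(E)}$ open boxes. Since $Q$ is closed, the sets $Z_r(Q)$ are compact and decrease to $Z_0(Q)$ as $r\downarrow0$. There are finitely many $E$ and $Q$, so we can fix $r>0$ such that $\cB(Q)$ covers $Z_r(Q)$ for all of them. Choose $\delta>0$ with $|F|^2\delta^2/r^2\le\eta$.

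Let $i$ be large and tile $[d]$ by Lemma \ref{tiling}. Fix $U\in\cU^d$, and let $Q^c=\prod_{s\in E_c}U_{\sigma_s(c)}$ for $c\in C$. Form boxes $V\in\cV^d$ by placing a member of $\cB(Q^c)$ on each tile $\sigma(E_c)c$, and one fixed member of $\cV$ at all untiled points. The number of these boxes is at most
$$\exp\sum_{c\in C}m(E_c)\le e^{(h+\varepsilon)d}.$$

Let $x\in X^d_{F,\delta,\sigma}\cap U$. If $c\in C$ is not an $(F,r)$-error of $x$, then $(x_{\sigma_s(c)})_{s\in E_c}\in Z_r(Q^c)$, as witnessed by $y=x_c$. This tuple therefore lies in a member of $\cB(Q^c)$. By \eqref{errors}, the other tiles contain at most $|F|^2\delta^2d/r^2\le\eta d$ points in all, and at most $\eta d$ points are untiled. So $x\in V^{(\beta)}$ for one of our boxes $V$. Lemma \ref{hamming} gives
$$N\big(\cV^d,X^d_{F,\delta,\sigma}\cap U\big)\le e^{(h+2\varepsilon)d},$$
whence $h(G,\cV|\cU)\le h+2\varepsilon$.
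\end{proof}

For the lower bound, we choose true orbits independently on the tiles.

\begin{proposition}\label{lower}
If $\cU\in\cC_X$ and $\cV\in\cC_X^o$, then $h(G,X|\cU)\ge h^a(G,\cV|\cU)$.
\end{proposition}
\begin{proof}
Let $h$ and $m$ be as before. Let $r$ be a Lebesgue radius of $\cV$, and take $\cW\in\cC_X^o$ with $\diam\cW<r$. We show that $h(G,\cW|\cU)\ge h$. Given $L\in\fF_G$ and $\delta,\varepsilon>0$, choose $K\supset L$ and $\eta\le\varepsilon$ satisfying \eqref{uniform} and $2\eta(\diam X)^2<\delta^2$. Let $i$ be large and tile $[d]$ by Lemma \ref{tiling}.

For each $c\in C$, choose a set
$$A_c=\bigcap_{s\in E_c}s^{-1}U_{\sigma_s(c)}\in\cU_{E_c}$$
attaining the maximum in $m(E_c)$. This specifies $U_a\in\cU$ for every tiled point $a$. Fix $p\in X$, and for untiled $a$ take $U_a\in\cU$ containing $p$. Put $U=\prod_aU_a$. By \eqref{separated}, $A_c$ has a $(\rho_{E_c},r)$-separated subset $S_c$ with $|S_c|\ge e^{m(E_c)}$. Each $(y_c)\in\prod_{c\in C}S_c$ determines a point $x\in U$ by
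$$x_{\sigma_s(c)}=sy_c\quad(c\in C,\ s\in E_c),\qquad x_a=p\quad(a\ \text{untiled}).$$
If $a=\sigma_s(c)$ with $s\in E_c^K$, then for every $t\in K$
$$tx_a=tsy_c=x_{\sigma_{ts}(c)}=x_{\sigma_t(a)}.$$
There are at least $(1-\eta)^2d\ge(1-2\eta)d$ such $a$, so $x\in X^d_{L,\delta,\sigma}$. Different choices of $(y_c)$ give points at distance at least $r$ in some coordinate, and no box of $\cW^d$ contains two of them. Thus
$$\frac1d\log N\big(\cW^d,X^d_{L,\delta,\sigma}\cap U\big)\ge\frac1d\sum_{c\in C}m(E_c)\ge(1-\varepsilon)h-\varepsilon.$$
As $L$, $\delta$ and $\varepsilon$ were arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from Propositions \ref{upper} and \ref{lower} by taking the supremum over $\cV$. Given $\cU\in\cC_X^o$, take $\cU'\in\cC_X^o$ with diameter less than a Lebesgue radius of $\cU$. The cover $\overline{\cU'}$ by the closures of its members refines $\cU$, so
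$$h(G,X|\cU')\le h(G,X|\overline{\cU'})=h^a(G,X|\overline{\cU'})\le h^a(G,X|\cU)\le h(G,X|\cU).$$
Taking the infimum over $\cU$ gives $h^*(G,X)=h^{a,*}(G,X)$. Since $h^a(G,X|\cU)\ge0$, this proves (1), and the same chain proves (2).
\end{proof}

\section{Automorphisms of compact groups}

The following application is \cite[Theorem 7.1]{CZ}. It is proved there through homogeneous measures, following \cite{B71} and \cite[\S 7]{Mi}. We replace the comparison of volumes by a direct packing of translates.

\begin{theorem}
Let the amenable group $G$ act on a compact metrizable group $X$ by continuous automorphisms. The action is asymptotically $h$-expansive if and only if $h^a(G,X)<\infty$.
\end{theorem}
\begin{proof}
By Theorem \ref{main} it suffices to show that $h^{a,*}(G,X)=0$ if and only if $h^a(G,X)<\infty$. The inequality $N(\cV_E,X)\le|\cU|^{|E|}e^{m_{\cV,\cU}(E)}$ gives $h^a(G,X)\le\log|\cU|+h^a(G,X|\cU)$, which proves the ``only if'' part.

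For the converse, note that these quantities do not depend on the metric. By the Birkhoff--Kakutani theorem we may take $\rho$ to be left invariant. Then every $\rho_E$ is left invariant too, as $G$ acts by automorphisms. Let $\cA\in\cC_X^o$ have Lebesgue radius $3r$, and take $\cU\in\cC_X^o$ with $\diam\cU\le r$. Given $\cV\in\cC_X^o$, choose a Lebesgue radius $r'\le r$ of $\cV$, and $\cW\in\cC_X^o$ with $\diam\cW<r'$.

Let $E\in\fF_G$ and $y_0\in A\in\cU_E$. Take a maximal $(\rho_E,r')$-separated set $S\subset A$ and a maximal $(\rho_E,3r)$-separated set $T\subset X$. For $z\in T$, the translate $zy_0^{-1}S$ is $(\rho_E,r')$-separated and lies within $\rho_E$-distance $r$ of $z$. Distinct translates are thus at distance at least $r\ge r'$, and their union is a $(\rho_E,r')$-separated set of $|S||T|$ points. By \eqref{separated},
$$N(\cV_E,A)\,N(\cA_E,X)\le|S||T|\le N(\cW_E,X).$$
Maximizing over $A$ and passing to the limit along a F\o lner sequence, we get
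$$h^a(G,\cV|\cU)+h^a(G,\cA|\{X\})\le h^a(G,X).$$
Since $\cU$ does not depend on $\cV$, it follows that $h^{a,*}(G,X)\le h^a(G,X)-h^a(G,\cA|\{X\})$. If $h^a(G,X)<\infty$, the right-hand side has infimum $0$ over $\cA$.
\end{proof}

\end{document}
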